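\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Pm}{P^{(-)}}
\newcommand{\Pp}{P^{(+)}}
\newcommand{\dg}{\mathrm{diag}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Block-diagonalization by a quadratic flow and gapped quantum chains:
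analyticity of the ground-state energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study chains of gapped quantum systems coupled by finite-range interactions
that are only form-bounded by the on-site energies. Del Vecchio, Fr\"ohlich,
Pizzo and Rossi proved that the ground-state energy of such a chain continues to
an isolated, analytic eigenvalue for complex coupling constants in a disk, with
the radius of the disk and the isolation distance independent of the length of
the chain. We give a short, self-contained proof of this theorem, with explicit
constants. The Hamiltonian is block-diagonalized by one quadratic differential
equation for local potentials, and all the uniform estimates follow from the
monotonicity of one function along its solutions. Analyticity of the energy per
site in the thermodynamic limit is an immediate consequence.
\end{abstract}

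\section{Introduction: Models and Results}

This paper concerns the low-lying spectrum of weakly coupled quantum chains with
possibly unbounded interactions, such as chains of anharmonic oscillators. Del
Vecchio, Fr\"ohlich, Pizzo and Rossi \cite{DFPR2} showed that the ground-state
energy of these systems remains an isolated eigenvalue, analytic in the coupling
constant, throughout a complex disk that does not shrink as the number $N$ of
sites grows. Our purpose is to give a simpler proof of their theorem.

The proof in \cite{DFPR2}, which builds on \cite{FP} and \cite{DFPR1}, performs
one conjugation for each interval of the chain. Each generator is an infinite
Lie-Schwinger series containing the resolvent of an interacting,
non-self-adjoint local Hamiltonian. Norms and local spectra are controlled by a
joint induction taken from \cite{DFPR1}, operator domains are identified after
every step, and analyticity requires a further induction. Here we treat all
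intervals simultaneously and infinitesimally, and the generator contains only
the resolvent of the \emph{uncoupled} Hamiltonian. The series, the local spectral
problems and the inductions are thereby eliminated. What remains is an estimate
on a single commutator (Lemma \ref{lem-comm}) and a differential inequality
(Theorem \ref{thm-norms}).

Related results have been obtained by other methods, which, unlike ours, work in
any dimension. For form-bounded interactions, Yarotsky \cite{Y2} proved a uniform
gap and weak$^*$ analyticity of the ground state of translation-invariant
self-adjoint systems. He discretizes imaginary time, derives a polymer model in
space-time, and invokes the convergence theory of cluster expansions. The
Kirkwood-Thomas method \cite{KT}, \cite{Y1}, \cite{BDL} is more elementary, but
these works require bounded interactions. De Roeck and Sch\"utz \cite{DS}
block-diagonalize non-self-adjoint perturbations of finite-dimensional spins by
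a KAM iteration.

Several of our ingredients are borrowed. From \cite{FP}, \cite{DFPR1},
\cite{DFPR2} we take the aim of making every potential block-diagonal on its own
interval, the weighted norm, and the ideas behind the elementary Lemmas
\ref{lem-rel} and \ref{lem-S}, which we prove again; see also \cite{BHM} for the
former. Continuous conjugations go back to G{\l}azek and Wilson \cite{GW} and to
Wegner \cite{We}, and generators with energy denominators to White \cite{Wh}.
Treschev's continuous averaging is their classical counterpart (see \cite{T}),
and the locality of a many-body flow of this kind is investigated in \cite{H}.
Exponential weights with a decreasing rate are familiar from
Cauchy-Kovalevskaya and KAM arguments, including \cite{DS}. To our knowledge, the
new elements are the flow (\ref{flow}) and its Lyapunov function (\ref{def-F}).

\subsection{The family of quantum chains}

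Let $H$ be a self-adjoint operator on a separable Hilbert space $\cH$, and let
$\Omega$ be a unit vector, with orthogonal projector $P_\Omega$, such that
\begin{equation}\label{gap}
H\Omega=0\,,\qquad H\geq 1-P_\Omega\,.
\end{equation}
Each site $i$ of $\Lambda:=\{1,\dots,N\}$ carries a copy $(\cH_i,H_i,\Omega_i)$
of these data. For $I\subseteq\Lambda$ we put
\[
\cH_I:=\bigotimes_{i\in I}\cH_i\,,\qquad
\Omega_I:=\bigotimes_{i\in I}\Omega_i\,,\qquad
H^0_I:=\sum_{i\in I}H_i\,,\qquad
\cQ_I:=\Dom\big((H^0_I)^{1/2}\big)\subseteq\cH_I\,.
\]
Fix $a>0$ and an integer $\ell\geq1$ (in the notation of \cite{DFPR2},
$\ell=\bar k+1$). For every interval $I\subseteq\Lambda$ with $|I|\leq\ell$ sites,
let $V_I$ be a symmetric form on $\cQ_I$ obeying
\begin{equation}\label{form-bound}
|V_I(\psi,\psi)|\leq a\,\|(H^0_I+1)^{1/2}\psi\|^2\,,\qquad\psi\in\cQ_I\,.
\end{equation}
It acts trivially on the other sites, and it need not come from an operator. We
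set $V_I:=0$ if $|I|>\ell$. The Hamiltonian with coupling constant
$\tau\in\mathbb{C}$ is
\begin{equation}\label{ham}
K_N(\tau):=H^0_\Lambda+\tau\sum_I V_I\,.
\end{equation}
Since $\sum_{|I|\leq\ell}H^0_I\leq\ell^2H^0_\Lambda$, the interaction has
relative form bound at most $a\ell^2|\tau|$. If this number is less than $1$,
then (\ref{ham}) is a closed sectorial form on $\cQ_\Lambda$ and defines an
m-sectorial operator \cite[Theorems VI.1.33 and VI.2.1]{K}. As usual, the operator
defined by a form $B$ on $\cQ_\Lambda$ is given, together with its domain, by
\begin{equation}\label{operator}
B\psi=\chi\quad\Longleftrightarrow\quad
\psi\in\cQ_\Lambda\ \text{ and }\ B(\phi,\psi)=\langle\phi,\chi\rangle\
\text{ for all }\phi\in\cQ_\Lambda\,.
\end{equation}

\subsection{Main result}

Let $P_{vac}$ be the orthogonal projector onto $\mathbb{C}\Omega_\Lambda$. The
following statement combines Theorems \ref{thm-main} and \ref{thm-an}.

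\begin{thm*}
Assume (\ref{gap}) and (\ref{form-bound}), and let $t_0:=(360\,a\,\ell^2)^{-1}$.
For every $N$ and every $\tau\in\mathbb{C}$ with $|\tau|\leq t_0$ there is a
bounded operator $U_N(\tau)$, with bounded inverse, such that
\[
\widetilde K_N(\tau):=U_N(\tau)^{-1}K_N(\tau)\,U_N(\tau)
\]
is block-diagonal with respect to $P_{vac}$ and $1-P_{vac}$. Moreover:
\begin{enumerate}
\item its eigenvalue $E_N(\tau)$ on $\Omega_\Lambda$ is algebraically simple, and
$E_N(\tau)$ and $U_N(\tau)$ are analytic for $|\tau|<t_0$;
\item every other point $z$ of its spectrum satisfies
$\re(z-E_N(\tau))\geq\frac9{10}$, and in particular $|z-E_N(\tau)|>\frac12$;
\item if $\tau$ is real, then $U_N(\tau)$ is unitary and $E_N(\tau)$ is the
ground-state energy of $K_N(\tau)$.
\end{enumerate}
\end{thm*}

This contains the main theorem of \cite{DFPR2}. We also recover their result on
the thermodynamic limit, with a rate of convergence (see Proposition
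\ref{prop-thermo}).

\begin{prop*}
For translation-invariant potentials, $E_N(\tau)/N$ converges, uniformly for
$|\tau|\leq t_0$, to a function $\varepsilon(\tau)$ that is analytic for
$|\tau|<t_0$.
\end{prop*}

The flow is defined in Sect.~\ref{sec-flow}. In Sect.~\ref{sec-proof} we control
it and prove the results above. The Appendix contains the elementary properties
of the generator.

\medskip\noindent\textbf{Notation}

\smallskip\noindent
1) The letters $I,J,L$ denote nonempty intervals of $\Lambda$, and $|I|$ is the
number of sites of $I$.

\smallskip\noindent
2) An operator or form on $\cH_I$ is identified with its tensor product with the
identity on other sites.

\smallskip\noindent
3) Forms are linear in the second argument, and
$A^*(\phi,\psi):=\overline{A(\psi,\phi)}$.

\section{\emph{Local} conjugations based on a quadratic flow}\label{sec-flow}

We shall write the conjugated Hamiltonian as $H^0_\Lambda+\sum_L(D_L+W_L)$, where
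$D_L$ is already block-diagonal on the interval $L$ and $W_L$ is still to be
treated. The flow depletes $W_L$ at unit rate: its diagonal part is transferred
to $D_L$, and its off-diagonal part is removed by an infinitesimal conjugation.

\subsection{Block-diagonalization: Definitions}

We equip $\cQ_I$ with the norm $\|(H^0_I+1)^{1/2}\psi\|$. A \emph{potential} on
$I$ is a bounded sesquilinear form on $\cQ_I$, that is, a form
\[
A(\phi,\psi)=\big\langle(H^0_I+1)^{1/2}\phi\,,\,\hat A\,(H^0_I+1)^{1/2}\psi\big\rangle
\]
with $\hat A$ a bounded operator on $\cH_I$. The potentials on $I$ form a Banach
space $\cB_I$ with norm $\|A\|_I:=\|\hat A\|$. If $I\subseteq L$, then
$\|A\|_L\leq\|A\|_I$, because $H^0_I\leq H^0_L$. Since $V_I$ is symmetric,
(\ref{form-bound}) says that $\|V_I\|_I\leq a$.

Let $\Pm_I$ be the orthogonal projector onto $\mathbb{C}\Omega_I$ and
$\Pp_I:=1-\Pm_I$. By (\ref{gap}),
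\begin{equation}\label{local-gap}
H^0_I\Pm_I=0\,,\qquad H^0_I\geq\Pp_I\,.
\end{equation}
For $A\in\cB_I$ we put
\[
\langle A\rangle:=A(\Omega_I,\Omega_I)\,,\qquad
A^{\dg}:=\Pm_IA\Pm_I+\Pp_IA\Pp_I\,,
\]
and we call $A$ \emph{block-diagonal} if $A=A^{\dg}$. The projectors commute with
$H^0_I$, so $|\langle A\rangle|\leq\|A^{\dg}\|_I\leq\|A\|_I$.

Let $\cA_I$ consist of the bounded operators $Y$ on $\cH_I$ such that $Y$ and
$Y^*$ restrict to bounded operators on $\cQ_I$. It is a Banach algebra, with norm
$\tn{Y}_I$ equal to the largest of these three operator norms. It acts on $\cB_I$
from both sides, by $(YB)(\phi,\psi):=B(Y^*\phi,\psi)$ and
$(BY)(\phi,\psi):=B(\phi,Y\psi)$, and both products have norm at most
$\tn{Y}_I\|B\|_I$. All products and commutators of operators with potentials are
meant in this sense, so they raise no domain questions.

\subsection{The generator associated with an interval}

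For $A\in\cB_I$ we define
\begin{equation}\label{def-S}
\cS_I(A):=\frac1{H^0_I}\Pp_IA\Pm_I-\Pm_IA\Pp_I\frac1{H^0_I}\,.
\end{equation}
This operator depends complex-linearly on $A$. A direct computation (Lemma
\ref{lem-S}) shows that, for $I\subseteq L$,
\begin{equation}\label{prop-S}
\cS_I(A)^*=-\cS_I(A^*)\,,\qquad
\tn{\cS_I(A)}_L\leq2\|A\|_I\,,\qquad
[\cS_I(A),H^0_\Lambda]=A^{\dg}-A\,.
\end{equation}
In particular,
\begin{equation}\label{comm}
\|[\cS_I(A),B]\|_L\leq4\,\|A\|_I\,\|B\|_J\qquad
\text{for }B\in\cB_J\text{ and }I\cup J\subseteq L\,.
\end{equation}
The commutator vanishes if $I\cap J=\emptyset$.

\subsection{The flow}

\begin{defn}
The families $D(s)=(D_L(s))_L$ and $W(s)=(W_L(s))_L$, with $s\geq0$ and
$D_L(s),W_L(s)\in\cB_L$, are the solution of
\begin{equation}\label{flow}
\dot D_L=W_L^{\dg}\,,\qquad \dot W_L=-W_L+R_L\,,\qquad
D_L(0)=0\,,\qquad W_L(0)=\tau V_L\,,
\end{equation}
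where
\begin{equation}\label{def-R}
R_L:=\sum_{\substack{I\cup J=L\\ I\cap J\neq\emptyset}}[\cS_I(W_I)\,,\,D_J+W_J]\,.
\end{equation}
\end{defn}

By (\ref{comm}), the vector field in (\ref{flow}) is a continuous polynomial of
degree two on the complex Banach space $\bigoplus_L(\cB_L\oplus\cB_L)$, a finite
sum to which we give the maximum norm. It is therefore bounded and Lipschitz on
bounded sets. By the Picard-Lindel\"of theorem there is a unique maximal
solution, and it exists for all $s\geq0$ if it stays bounded. Each
$D_L(s)=\int_0^sW_L^{\dg}$ is block-diagonal.

To see that the flow is a conjugation, put
\[
K(s):=H^0_\Lambda+\sum_L\big(D_L(s)+W_L(s)\big)\in\cB_\Lambda\,,\qquad
S(s):=\sum_I\cS_I(W_I(s))\in\cA_\Lambda\,.
\]
Then $K(0)=K_N(\tau)$ and, by (\ref{prop-S}),
\begin{equation}\label{lax}
\dot K=\sum_L(W_L^{\dg}-W_L)+\sum_LR_L
=[S,H^0_\Lambda]+[S,K-H^0_\Lambda]=[S,K]\,.
\end{equation}

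\begin{rem}
All of $R_L$, including its diagonal part, is returned to $W_L$. Thus $D$ is
merely a time integral of $W^{\dg}$. This will allow us to bound $D$ in a norm
that is stronger, by one power of $|L|$, than the norm used for $W$. That power is
exactly what the commutator estimate requires.
\end{rem}

\section{Block-diagonalization of $K_N(\tau)$ and analyticity of $E_N(\tau)$}
\label{sec-proof}

In Sect.~\ref{sec-rel} we estimate sums of block-diagonal potentials. The estimate
is used twice in Sect.~\ref{sec-norms}, first to control the flow and then to
locate the spectrum. Analyticity is treated in Sect.~\ref{sec-an}.

For a family $W=(W_L)_L$ and $\mu\geq0$ we write
\[
w_n:=\max_{|L|=n}\|W_L\|_L\,,\qquad
\|W\|_\mu:=\sum_{n=1}^Ne^{\mu n}w_n\,,\qquad
\|W\|'_\mu:=\sum_{n=1}^Nn\,e^{\mu n}w_n\,.
\]
The same notation, with $d_n$ and $r_n$, is used for $D$ and $R$. Notice that
$\|W\|'_\mu$ is the derivative of $\|W\|_\mu$ with respect to $\mu$.

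\subsection{Block-diagonalization: Sums of block-diagonal potentials}
\label{sec-rel}

\begin{lem}\label{lem-rel}
If every $D_J\in\cB_J$ is block-diagonal, then
$X_L:=\sum_{J\subseteq L}(D_J-\langle D_J\rangle)$ satisfies
\[
|X_L(\phi,\psi)|\leq3\,\|D\|'_0\;\|(H^0_L)^{1/2}\phi\|\,\|(H^0_L)^{1/2}\psi\|\,,
\qquad\phi,\psi\in\cQ_L\,.
\]
In particular, $\|X_L\|_L\leq3\|D\|'_0$, however long $L$ is.
\end{lem}

\begin{proof}
We have $D_J-\langle D_J\rangle=\Pp_JD_J\Pp_J-\langle D_J\rangle\Pp_J$. By
(\ref{local-gap}), $(H^0_J+1)\Pp_J\leq2H^0_J$ and $\Pp_J\leq H^0_J$. Hence, for
$|J|=n$,
\[
|(D_J-\langle D_J\rangle)(\phi,\psi)|
\leq3\,d_n\,\|(H^0_J)^{1/2}\phi\|\,\|(H^0_J)^{1/2}\psi\|\,.
\]
Sum over these $J$, using the Cauchy-Schwarz inequality and
$\sum_{J\subseteq L,\,|J|=n}H^0_J\leq nH^0_L$, and then sum over $n$.
\end{proof}

\subsection{Block-diagonalization: Bound on the potentials and convergence of
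the flow}\label{sec-norms}

\begin{lem}\label{lem-comm}
If every $D_J$ is block-diagonal and $\mu\geq0$, the family (\ref{def-R})
satisfies
\[
\|R\|_\mu\leq\|W\|_\mu\,\big(8\,\|W\|'_\mu+20\,\|D\|'_\mu\big)\,.
\]
\end{lem}

\begin{proof}
In (\ref{def-R}), the terms $[\cS_I(W_I),D_J]$ with $J\subseteq I$ have $I=L$.
Since constants commute with $\cS_L(W_L)$, they add up to $[\cS_L(W_L),X_L]$. By
(\ref{comm}) and Lemma \ref{lem-rel}, they contribute at most
$12\|W\|_\mu\|D\|'_\mu$ to $\|R\|_\mu$.

We estimate the other terms one by one, using (\ref{comm}). Fix $i=|I|$, $j=|J|$
and the position of $J$ relative to $I$. These data determine
$n=|I\cup J|\leq i+j$, and every $L$ with $|L|=n$ is the union of exactly one
such pair. There are fewer than $i+j$ positions in which $J$ meets $I$. If, in
addition, $J\not\subseteq I$, then $J$ contains an endpoint of $I$, which leaves
at most $2j$ positions. The remaining contribution to $\|R\|_\mu$ is thus at most
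\[
4\sum_{i,j}e^{\mu(i+j)}\,w_i\,\big((i+j)\,w_j+2j\,d_j\big)
=8\,\|W\|_\mu\big(\|W\|'_\mu+\|D\|'_\mu\big)\,.\qedhere
\]
\end{proof}

\begin{thm}\label{thm-norms}
For $|\tau|\leq t_0$, the solution of (\ref{flow}) exists for all $s\geq0$, and
\begin{equation}\label{bounds}
\|W(s)\|_0\leq\tfrac1{120}\,e^{-s/2}\,,\qquad\|D(s)\|'_0\leq\tfrac1{40}\,.
\end{equation}
\end{thm}

\begin{proof}
On the maximal interval of existence, consider the continuous function
\begin{equation}\label{def-F}
F(s):=\frac3\mu\,\|W(s)\|_\mu+\|D(s)\|'_\mu\,,\qquad
\mu=\mu(s):=\frac{e^{-s/2}}\ell\,.
\end{equation}
Initially, $F(0)\leq3\ell\sum_{n\leq\ell}e^{n/\ell}a|\tau|\leq3e\,a\ell^2t_0<\frac1{40}$.

Let $\partial$ denote the upper right derivative in $s$. Since
$W_L(s+h)=(1-h)W_L(s)+hR_L(s)+o(h)$, we have $\partial w_n\leq-w_n+r_n$. Likewise
$\partial d_n\leq w_n$. As $\dot\mu=-\mu/2$, it follows that
\[
\partial\|W\|_\mu\leq-\|W\|_\mu-\frac\mu2\,\|W\|'_\mu+\|R\|_\mu\,,\qquad
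\partial\|D\|'_\mu\leq\|W\|'_\mu\,.
\]
We combine these inequalities, apply Lemma \ref{lem-comm}, and use that
$\frac3\mu\|W\|_\mu\leq F$ and $\|D\|'_\mu\leq F$:
\begin{align*}
\partial F&\leq-\frac12\Big(\frac3\mu\|W\|_\mu+\|W\|'_\mu\Big)+\frac3\mu\,\|R\|_\mu\\
&\leq\Big(20F-\frac12\Big)\Big(\frac3\mu\|W\|_\mu+\|W\|'_\mu\Big)\,.
\end{align*}
Thus $F$ is non-increasing as long as $F\leq\frac1{40}$, so it never reaches
$\frac1{40}$. This gives (\ref{bounds}). In particular the solution is bounded,
and hence global.
\end{proof}

By (\ref{bounds}), the block-diagonal potentials
$D_L(\infty):=\int_0^\infty W_L^{\dg}\,ds$ exist, and
$\|D(\infty)\|'_0\leq\frac1{40}$. We define
\begin{equation}\label{def-E}
E_N(\tau):=\sum_{L\subseteq\Lambda}\langle D_L(\infty)\rangle\,.
\end{equation}

\begin{thm}\label{thm-main}
For $|\tau|\leq t_0$ there is an invertible element $U_N(\tau)$ of $\cA_\Lambda$
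such that
\[
U_N(\tau)^{-1}K_N(\tau)\,U_N(\tau)=E_N(\tau)+(0\oplus T)\qquad
\text{on }\ \mathbb{C}\Omega_\Lambda\oplus\Omega_\Lambda^\perp\,,
\]
where the spectrum of $T$ lies in $\{\re z\geq\frac9{10}\}$. For real $\tau$,
$U_N(\tau)$ is unitary and $E_N(\tau)$ is the ground-state energy of $K_N(\tau)$.
\end{thm}

\begin{proof}
\emph{The conjugation.} By (\ref{prop-S}) and (\ref{bounds}),
$\tn{S(s)}_\Lambda\leq2N\|W(s)\|_0\leq Ne^{-s/2}$. Hence the linear equations
\begin{equation}\label{def-U}
\dot U=-US\,,\qquad\dot Z=SZ\,,\qquad U(0)=Z(0)=1
\end{equation}
are solved in $\cA_\Lambda$ by Dyson series that converge uniformly for
$0\leq s\leq\infty$ and $|\tau|\leq t_0$. The product $UZ$ is constant, and $ZU$
solves $\dot Y=[S,Y]$ with $Y(0)=1$. Both are therefore equal to $1$, that is,
$Z=U^{-1}$. By (\ref{lax}), the form $U(s)K(s)U(s)^{-1}$ has zero derivative.
Setting $U_N:=U(\infty)$ and letting $s\to\infty$, we obtain the identity of forms
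\begin{equation}\label{final}
U_N^{-1}K_N\,U_N=H^0_\Lambda+\sum_LD_L(\infty)=E_N+H^0_\Lambda+X_\Lambda\,,
\end{equation}
where $X_\Lambda$ is built from $D(\infty)$ as in Lemma \ref{lem-rel}. Both $U_N$
and $U_N^*$ map $\cQ_\Lambda$ bijectively onto itself. By (\ref{operator}), the
operator defined by the left side is thus the operator $U_N^{-1}K_NU_N$, with
domain $U_N^{-1}\Dom(K_N)$.

\emph{The spectrum.} Lemma \ref{lem-rel} gives
$|X_\Lambda(\phi,\psi)|\leq\frac1{10}\|(H^0_\Lambda)^{1/2}\phi\|\,\|(H^0_\Lambda)^{1/2}\psi\|$.
So the form $H^0_\Lambda+X_\Lambda$ vanishes if either argument is
$\Omega_\Lambda$, and it splits as $0\oplus T$. For $\psi\in\cQ_\Lambda$
orthogonal to $\Omega_\Lambda$ we have $\|\psi\|\leq\|(H^0_\Lambda)^{1/2}\psi\|$,
whence
\[
\re\,(T-z)(\psi,\psi)\geq\Big(\frac9{10}-\max\{\re z,0\}\Big)\,
\|(H^0_\Lambda)^{1/2}\psi\|^2\,.
\]
If $\re z<\frac9{10}$, the form $T-z$ is therefore bounded and coercive on
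$\cQ_\Lambda\cap\Omega_\Lambda^\perp$. By the Lax-Milgram lemma, the operator
$T-z$ has a bounded inverse.

\emph{Real coupling.} By (\ref{prop-S}), $[\cS_I(A),B]^*=[\cS_I(A^*),B^*]$. For
real $\tau$, the adjoint families $(D^*,W^*)$ thus solve (\ref{flow}) too, and by
uniqueness they equal $(D,W)$. Then $S^*=-S$, so $U^*$ solves the equation for
$Z$, and $U_N$ is unitary. Finally, $K_N$ is self-adjoint, and we have just shown
that $E_N$ is the lowest point of its spectrum.
\end{proof}

\subsection{Block-diagonalization: Analyticity of $E_N(\tau)$ and of the energy
per site}\label{sec-an}

\begin{thm}\label{thm-an}
The potentials $D_L(\infty)$, the eigenvalue $E_N(\tau)$ and the operator
$U_N(\tau)$ are analytic functions of $\tau$ for $|\tau|<t_0$.
\end{thm}

\begin{proof}
This is the usual analytic dependence on initial values. There is an $h>0$,
possibly depending on $N$, such that the Picard iterates for the vector field in
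(\ref{flow}) converge on $[0,h]$ uniformly for initial values in the unit ball.
The vector field is a complex polynomial. So, if the initial value is analytic in
$\tau$, the same is true of every iterate and of their limit. By (\ref{bounds}),
our solution never leaves the unit ball, and the argument can be repeated on
$[h,2h]$, $[2h,3h]$, and so on. Hence $W(s)$ is analytic in $\tau$ for every $s$.
The integrals defining $D_L(\infty)$ and the Dyson series for $U_N$ converge
uniformly in $\tau$, so they are analytic, and so is the finite sum
(\ref{def-E}).
\end{proof}

The theorem stated in the Introduction is now proven. We turn to the
thermodynamic limit.

\begin{prop}\label{prop-thermo}
Suppose that, for each $n\leq\ell$, the $V_I$ with $|I|=n$ are the translates of
one potential, independent of $N$. Then there is a function $\varepsilon(\tau)$,
defined for $|\tau|\leq t_0$ and analytic for $|\tau|<t_0$, such that
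\[
\Big|\frac{E_N(\tau)}N-\varepsilon(\tau)\Big|\leq\frac1{40N}\,.
\]
\end{prop}

\begin{proof}
The equations (\ref{flow}) for the subintervals of $L$ form a closed system,
which depends neither on $N$ nor on the location of $L$. By uniqueness,
$\langle D_L(\infty)\rangle=:e_n(\tau)$ depends only on $\tau$ and $n=|L|$. As
(\ref{bounds}) holds for every $N$, we have
$\sum_{n\geq1}n|e_n(\tau)|\leq\frac1{40}$. Hence
$\varepsilon:=\sum_{n\geq1}e_n$ converges uniformly, and it is analytic by Theorem
\ref{thm-an}. Finally, $E_N=\sum_{n\leq N}(N-n+1)\,e_n$, so
\[
|E_N-N\varepsilon|\leq\sum_{n\geq1}\min\{n-1,N\}\,|e_n|\leq\tfrac1{40}\,.\qedhere
\]
\end{proof}

\appendix
\section{Appendix}

\begin{lem}\label{lem-S}
For $A\in\cB_I$ and $I\subseteq L$, formula (\ref{def-S}) defines an element of
$\cA_L$ with the properties (\ref{prop-S}).
\end{lem}

\begin{proof}
The spectrum of $H^0_I$ lies in $\{0\}\cup[1,\infty)$. Let $G:=g(H^0_I)$, where
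$g(0):=0$ and $g(x):=\sqrt{x+1}/x$ for $x\geq1$. Then $\|G\|\leq\sqrt2$ and
$\|(H^0_I+1)^{1/2}G\|\leq2$. The meaning of (\ref{def-S}) is
\[
Y:=\cS_I(A)=G\hat A\Pm_I-\Pm_I\hat AG\,,
\]
and the formula for the adjoint follows at once.

With respect to $\Pm_I$ and $\Pp_I$, the operator $(H^0_I+1)^{1/2}Y$ consists of
two off-diagonal blocks, each of norm at most $2\|A\|_I$. Thus
$\|Y\|\leq\|(H^0_I+1)^{1/2}Y\|\leq2\|A\|_I$. Since $Y$ commutes with
$H^0_{L\setminus I}$, every $\psi\in\cQ_L$ satisfies
\begin{align*}
\|(H^0_L+1)^{1/2}Y\psi\|^2
&=\|(H^0_I+1)^{1/2}Y\psi\|^2+\|Y(H^0_{L\setminus I})^{1/2}\psi\|^2\\
&\leq4\|A\|_I^2\,\|(H^0_L+1)^{1/2}\psi\|^2\,.
\end{align*}
The same bound holds for $Y^*=-\cS_I(A^*)$, so $\tn{Y}_L\leq2\|A\|_I$.

Finally, $H^0_IY=\Pp_IA\Pm_I$ and $YH^0_I=-\Pm_IA\Pp_I$ as forms. Therefore
$[Y,H^0_\Lambda]=[Y,H^0_I]=A^{\dg}-A$.
\end{proof}

\end{document}
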